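\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\db}{\bar{\partial}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{A short proof of the weighted Kobayashi--Hitchin correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hallam and Lahdili that a
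torus-equivariant holomorphic vector bundle on a compact K\"ahler manifold carries a weighted
Hermite--Einstein metric exactly when it is weighted slope polystable. We use a continuity method
in which one estimate, obtained by testing the equation against a resolvent, controls the whole
path. The Uhlenbeck--Yau regularity theorem for weakly holomorphic subbundles is not assumed: we
prove it using Wirtinger's inequality, Lagrange interpolation and a determinant argument of Levi.
For the trivial torus we obtain a complete proof of the Donaldson--Uhlenbeck--Yau theorem.
\end{abstract}

\maketitle

\section{Introduction}

Whether a holomorphic object carries a canonical metric is often decided by an algebraic stability
condition. The model for such statements is the Kobayashi--Hitchin correspondence between
Hermite--Einstein metrics and polystable vector bundles. One direction is due to Kobayashi and
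L\"ubke \cite{Kob87, Lub83}, and the other to Donaldson and Uhlenbeck--Yau
\cite{Don85, Don87, UY86}.

Hallam and Lahdili \cite{HL24} extended the correspondence to a weighted equation, which includes
among its solutions the metrics defined by K\"ahler--Ricci solitons and certain transverse
Hermite--Einstein metrics on Sasaki manifolds. Their setting is the following. A compact torus
$\T$ acts by holomorphic isometries on a compact connected K\"ahler manifold $(X,\omega)$, with
moment map $\mu:X\to\tor^*$, and $E\to X$ is a $\T$-equivariant holomorphic vector bundle. Let
$v,w$ be smooth positive functions on the polytope $\mu(X)$. An invariant Hermitian metric $h$ on
$E$ has a curvature $F_h$ and an associated moment map $\Phi_h$, and one sets
\[
\Lambda_{\omega,v}(F_h+\Phi_h):=v(\mu)\Lambda_\omega F_h+\langle\Phi_h,dv(\mu)\rangle .
\]
The metric is \emph{$(v,w)$-weighted Hermite--Einstein} if
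$\frac{i}{2\pi}\Lambda_{\omega,v}(F_h+\Phi_h)=c_{v,w}w(\mu)\Id_E$ for a constant $c_{v,w}$. The
same contraction defines a weighted slope, which we recall in Section \ref{sec:stability}. The
purpose of this paper is to give a simpler proof of their main result.

\begin{thm}[Hallam--Lahdili]\label{thm:main}
The bundle $E$ carries a $(v,w)$-weighted Hermite--Einstein metric if and only if it is
$v$-weighted slope polystable.
\end{thm}

The existence proof in \cite{HL24} adapts the continuity method of \cite{UY86}, in the form given
by L\"ubke--Teleman \cite{LT95}, to which it refers for several of the estimates. Writing
$h=h_0f$, and $K(h)=0$ for the equation, one solves $K(h)+\epsilon\log f=0$ for $\epsilon>0$. If
the solutions diverge as $\epsilon\to0$, a destabilising projection is extracted from the powers
$f^\sigma$ by a double limit. We keep this overall strategy, but solve
\[
K(h)+\epsilon(f-f^{-1})=0
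\]
and test the equation against the resolvent $q=t(t+f)^{-1}$. A two-line computation gives the
exact identity
\[
\int_X\tr(qK(h))=\int_X\tr(qK(h_0))-\int_Xv(\mu)\,|(1-q)^{-1/2}(\d_0q)\,q^{-1/2}|^2 .
\]
The left side is non-negative, and the right side already has the shape of the Chern--Weil formula
for a subsheaf. For a suitable choice of $t$, a single limit of the $q$ gives the destabilising
projection. The resulting bound holds on all of $(0,1]$, so it handles closedness and the limit
$\epsilon\to0$ together. We never differentiate a logarithm or a fractional power of $f$, estimate
$df/d\epsilon$, normalise $\det f$, or assume that $E$ is simple.

The projection so obtained is only of class $L^2_1$. The hardest step of the Uhlenbeck--Yau method
is to show that it comes from a sheaf.

\begin{thm}[Uhlenbeck--Yau \cite{UY86, UY89}]\label{thm:regularity}
Let $(E,h)$ be a Hermitian holomorphic vector bundle on a connected complex manifold, and let
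$\Pi\in L^2_{1,\mathrm{loc}}(\End E)$ satisfy $\Pi=\Pi^*=\Pi^2$ and $(1-\Pi)\db\Pi=0$. Then the
sheaf $\F$ of holomorphic sections $s$ with $\Pi s=s$ almost everywhere is a coherent saturated
subsheaf of $E$, and $\Pi$ is almost everywhere the orthogonal projection onto $\F$.
\end{thm}

This theorem is taken as an input in \cite{HL24}. It is also an input to Simpson's proof of the
unweighted correspondence \cite{Sim88}, and to the recent variational and iterative proofs
\cite{JMS22, FXYY26}. Both the complex-analytic proof in \cite{UY86} and Popovici's simplification
\cite{Pop05} first work on almost every line, and then use a theorem on separately meromorphic
maps, supplied in \cite{Pop05} by Shiffman \cite{Shi86}. We also slice by lines, but we need no
such theorem. Where the energy of $\Pi$ is small, most slices have no poles, and Lagrange
interpolation shows directly that $\Pi$ is smooth. The remaining points form a closed set so small
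that a determinant argument crosses it.

Several ingredients are borrowed, and are reproved here in the form we need. Testing against
monotone functions of $f$ goes back to \cite{UY86, Sim88}, and the compactness argument of
Proposition \ref{prop:compact} follows \cite{Don85, Sim88}. The starting point of the path is
chosen as in \cite{LT95}. A perturbation that is linear in $f^{-1}$ appears in the twisted
equation of Wang--Yang--Yau \cite{WYY26}, which underlies the iterations of
\cite{CSZ26, FXYY26}. Lemma \ref{lem:disc} is a case of Wente's estimate \cite{Wen69}, the
interpolation in Lemma \ref{lem:small} is the method of Bernstein and Siciak \cite{Sic69}, and the
determinant argument is Levi's \cite{Lev10}. Locating a singular set by small energy is standard
for harmonic maps \cite{SU82}. For pseudoholomorphic maps see \cite{RT04} and the recent preprint
\cite{Can26}, with whose methods we have not compared ours. Our contribution is the resolvent
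argument, and the short route through these ideas to Theorem \ref{thm:regularity}.

No result of \cite{HL24} and no form of the unweighted correspondence is used. We rely on linear
elliptic theory, Sobolev inequalities and basic facts about coherent sheaves and
plurisubharmonic functions, together with two textbook measure estimates stated where they are
needed.

\subsection*{Outline}
Section \ref{sec:wHE} records how the weighted curvature depends on the metric. In Section
\ref{sec:stability} we prove the Chern--Weil formula for subsheaves, without resolving
singularities, and deduce that existence implies polystability. Section \ref{sec:weak} contains
the proof of Theorem \ref{thm:regularity}. In Section \ref{sec:KH} we solve the equation on a
stable bundle, which finishes the proof of Theorem \ref{thm:main}.

\section{The weighted Hermite--Einstein equation}\label{sec:wHE}

In this section we fix conventions and derive the three identities on which the analysis rests.

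\subsection{Background}
Let $n:=\dim_\C X$ and $r:=\rk E$. Integrals over $X$ are taken against
$\omega^{[n]}:=\omega^n/n!$, and we write $v$ for the function $v(\mu)$ on $X$. The identity
endomorphism is denoted by $1$, and endomorphisms carry the norm $|A|^2=\tr(AA^*)$. We identify
$\xi\in\tor$ with the vector field it generates, and our sign convention is
$\iota_\xi\omega=-d\langle\mu,\xi\rangle$.

All metrics on equivariant bundles are smooth and $\T$-invariant unless stated otherwise. If
$\nabla^h=\d_h+\db$ is the Chern connection of $h$, then
\[
\langle\Phi_h,\xi\rangle:=\nabla^h_\xi-\mathcal L_\xi,\qquad
\mathcal L_\xi s:=\tfrac{d}{dt}\big|_{t=0}\exp(-t\xi)\cdot s .
\]
This is a skew-adjoint endomorphism, because $\nabla^h_\xi$ and $\mathcal L_\xi$ both preserve
$h$. Hence
\[
K(h):=i\Lambda_{\omega,v}(F_h+\Phi_h)-2\pi c_v
\]
is invariant and $h$-self-adjoint. We choose the real constant $c_v$ so that $\int_X\tr K(h)=0$.
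By \eqref{eq:K} below, $c_v$ does not depend on $h$.

\subsection{Change of metric}
Given $h_0$, any other metric has the form $h=h_0f:=h_0(f\,\cdot,\cdot)$, where $f$ is invariant,
and is positive and self-adjoint for both $h_0$ and $h$. We write $\d_0:=\d_{h_0}$. On functions
we use the elliptic operator $\Delta_vu:=\frac12d^*(v\,du)$, which is self-adjoint and
non-negative, with kernel the constants.

\begin{lemma}\label{lem:identities}
For $h=h_0f$, with norms and adjoints taken for $h_0$,
\begin{align}
K(h)-K(h_0)&=\d_0^*(vf^{-1}\d_0f),\label{eq:K}\\
\d_0^*(v\d_0f)&=f(K(h)-K(h_0))+iv\Lambda_\omega(\db f\wedge f^{-1}\d_0f),\label{eq:f}\\
\Delta_v\tr f+v|f^{-1/2}\d_0f|^2&=\tr\big(f(K(h)-K(h_0))\big).\label{eq:tr}
\end{align}
Moreover $K(e^uh)=K(h)+\Delta_vu$ for every invariant real function $u$.
\end{lemma}

\begin{proof}
The Chern connections differ by $\theta:=f^{-1}\d_0f$, so $F_h-F_{h_0}=\db\theta$ and
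$\langle\Phi_h-\Phi_{h_0},\xi\rangle=\theta(\xi)$. Contracting $\theta\wedge\omega^{[n]}=0$ with
$\xi$ gives $\theta(\xi)=\Lambda_\omega(d\langle\mu,\xi\rangle\wedge\theta)$. Therefore
\[
K(h)-K(h_0)=iv\Lambda_\omega\db\theta+i\Lambda_\omega(\db v\wedge\theta)
=i\Lambda_\omega\db(v\theta).
\]
This is \eqref{eq:K}, since $\d_0^*=i\Lambda_\omega\db$ on $(1,0)$-forms. The Leibniz rule for
$\db(f\cdot v\theta)$ gives \eqref{eq:f}.

If $u$ is real and invariant, then $\d^*(v\d u)=K(e^uh)-K(h)$ is self-adjoint, hence real. It thus
equals its conjugate $\db^*(v\db u)$, and so it equals $\Delta_vu$. Now \eqref{eq:tr} is the trace
of \eqref{eq:f}.
\end{proof}

As observed in \cite{HL24}, the weight $w$ can be removed. Integrating the trace of the equation
forces $c_{v,w}\int_Xw(\mu)=c_v\Vol(X)$. With this value of $c_{v,w}$, the equation
$\Delta_vu=2\pi(c_{v,w}w(\mu)-c_v)$ has a unique solution of mean zero, which is then invariant.
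The metric $e^uh$ is $(v,w)$-weighted Hermite--Einstein if and only if $K(h)=0$. From now on we
consider only the equation $K(h)=0$.

We will also use a mean value inequality.

\begin{lemma}\label{lem:mean}
For each $\delta>0$ there is a constant $C_\delta$ such that every $u\in C^\infty(X,\R)$ satisfies
\[
\max u\le\delta\max\Delta_vu+C_\delta\|u\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Write $u=e^{-\delta\Delta_v}u+\int_0^\delta e^{-s\Delta_v}\Delta_vu\,ds$. For $s>0$ the kernel of
$e^{-s\Delta_v}$ is smooth and non-negative, and has total mass one.
\end{proof}

\section{Stability}\label{sec:stability}

In this section we recall the weighted slope, compute it for subsheaves, and prove the easier half
of Theorem \ref{thm:main}.

\subsection{Weighted slope stability}
Let $\F$ be an equivariant torsion-free coherent sheaf of rank $k>0$, and choose a metric $h_L$ on
the equivariant line bundle $L:=\det\F=(\Lambda^k\F)^{**}$. The \emph{$v$-weighted slope} of $\F$
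is
\[
\mu_v(\F):=\frac1k\int_X\frac{i}{2\pi}\Lambda_{\omega,v}(F_{h_L}+\Phi_{h_L}).
\]
It is independent of $h_L$ by Lemma \ref{lem:identities}, and $\mu_v(E)=c_v\Vol(X)$. In
\cite{HL24}, the number $k\mu_v(\F)$ is defined by integrating
$\frac{i}{2\pi}\int_X(\Lambda_\omega F_{h_L}+i\langle\Phi_{h_L},\xi\rangle)
e^{i\langle\mu,\xi\rangle}$
over $\xi\in\tor$ against the Fourier transform of a compactly supported extension of $v$.
Fourier inversion for $v$ and its differential turns that expression into ours.

\begin{defn}
We call $E$ \emph{$v$-weighted slope stable} if $\mu_v(\F)<\mu_v(E)$ for every equivariant
coherent saturated subsheaf $\F\subset E$ with $0<\rk\F<r$. We call it \emph{$v$-weighted slope
polystable} if it is an equivariant direct sum of such bundles, all with the same slope.
\end{defn}

A saturated subsheaf $\F$ is a subbundle outside the set $V$ where $E/\F$ is not locally free.
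This set is analytic, of codimension at least $2$ \cite[Chapter V]{Kob87}.

\begin{lemma}\label{lem:CW}
Let $\F\subset E$ be an equivariant coherent saturated subsheaf of rank $k>0$. Let $h$ be a metric
on $E$, and $\Pi$ the orthogonal projection onto $\F$ over $X\setminus V$. Then
\[
2\pi k\,(\mu_v(\F)-\mu_v(E))=\int_{X\setminus V}\big(\tr(\Pi K(h))-v|\d_h\Pi|^2\big).
\]
\end{lemma}

\begin{proof}
Over $X\setminus V$, the induced metric on $\F$ has Chern connection $\Pi\nabla^h$, curvature
$\Pi F_h\Pi+\db\Pi\wedge\d_h\Pi$ and moment map $\Pi\Phi_h\Pi$. The inclusion of $\F$ gives an
invariant holomorphic section $\sigma$ of $\Lambda^kE\otimes L^{-1}$ on $X$, with no zeros outside
$V$. The metric induced on $L$ over $X\setminus V$ is $e^\varphi h_L$, where
$\varphi:=\log|\sigma|^2$. The local formula \eqref{eq:K} now shows that on $X\setminus V$
\[
\tr(\Pi K(h))-v|\d_h\Pi|^2
=i\Lambda_{\omega,v}(F_{h_L}+\Phi_{h_L})-2\pi kc_v+\d^*(v\d\varphi).
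\]
It remains to see that the last term integrates to zero.

The function $\varphi$ is quasi-plurisubharmonic on $X$. So $d\varphi\in L^1$, and
$i\d\db\varphi+C\omega$ is a closed positive current for some $C$. By Lelong's monotonicity
theorem \cite[III.5]{Dem}, a closed positive $(1,1)$-current on $X$ has mass $O(\rho^{2n-2})$ on
balls of radius $\rho$, uniformly in the centre. It therefore puts no mass on $V$, which has zero
$(2n-2)$-dimensional Hausdorff measure. Thus the distribution $\d^*(v\d\varphi)$ is a measure on
$X$ that does not charge $V$, and its pairing with the constant $1$ is zero.
\end{proof}

\subsection{Existence implies polystability}

\begin{prop}\label{prop:easy}
If $K(h)=0$ for some metric $h$, then $E$ is $v$-weighted slope polystable.
\end{prop}

\begin{proof}
We use induction on $r$. If $E$ is not stable, choose $\F$ with $0<\rk\F<r$ and
$\mu_v(\F)\ge\mu_v(E)$. By Lemma \ref{lem:CW} we have $\d_h\Pi=0$ on $X\setminus V$, and taking
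adjoints gives $\db\Pi=0$ there. Being bounded, $\Pi$ extends to an invariant holomorphic
orthogonal projection on $X$. So $E=\im\Pi\oplus\ker\Pi$ is an equivariant, holomorphic and
orthogonal splitting. Both summands solve the equation with the constant $c_v$. They therefore
have slope $\mu_v(E)$, and are polystable by induction.
\end{proof}

\section{Weakly holomorphic subbundles}\label{sec:weak}

In this section we prove Theorem \ref{thm:regularity}. The torus and the weights play no role.

The rank $k=\tr\Pi$ is an integer-valued $L^2_1$ function, hence constant, and we may suppose
$0<k<r$. The theorem is local, so we trivialise $E$ holomorphically over an open subset of $\C^n$.
Let $p$ be the projection onto $\im\Pi$ that is orthogonal for the standard metric of $\C^r$. It
is a smooth function of the base point and of $\Pi$, so it lies in $L^2_1$. Applying $(1-p)\db$ to
$p=\Pi p$, and using $\db\Pi=\Pi\db\Pi$ and $(1-p)\Pi=0$, we find
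\[
(1-p)\db p=0 .
\]
An $L^2_1$ family $p$ of rank $k$ orthogonal projections of $\C^r$ satisfying this equation will be
called \emph{weakly holomorphic}. By Fubini's theorem, the restriction of $p$ to almost every
slice parallel to a coordinate subspace is again weakly holomorphic.

We write $D_\rho\subset\C$ for the disc of radius $\rho$ about $0$, and $D:=D_1$. A \emph{graph}
means the graph of a linear map $\C^k\to\C^{r-k}$, and $p_0$ is the projection onto
$\C^k\oplus0$.

\subsection{One variable}

\begin{lemma}\label{lem:disc}
If $p$ is weakly holomorphic on $D$, then after a change on a null set $\im p$ is a holomorphic
subbundle, and
\[
\sup_{D_{1/2}}|p-p_0|\le2\|p-p_0\|_{L^2(D)}+\|dp\|_{L^2(D)}^2 .
\]
\end{lemma}

\begin{proof}
We have $pp_{\bar z}=p_{\bar z}$, and differentiating $p^2=p$ then gives $p_{\bar z}p=0$. So
$[p,p_{\bar z}]=p_{\bar z}$ and, by taking adjoints, $[p,p_z]=-p_z$. In polar coordinates
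$(\rho,\phi)$ about any point $x$, these relations give $\rho\,p_\rho=i[p,p_\phi]$. Let $m(\rho)$
be the mean of $p$ over the circle of radius $\rho$. Since $p_\phi$ has mean zero, Wirtinger's
inequality yields, for almost every $\rho$,
\[
|\rho\,m'(\rho)|=\frac1{2\pi}\Big|\int_0^{2\pi}[p-m,p_\phi]\,d\phi\Big|
\le\int_0^{2\pi}|p_\phi|^2d\phi\le\rho^2\int_0^{2\pi}|dp|^2d\phi .
\]
The total variation of $m$ on $(0,R)$ is thus at most $\int_{x+D_R}|dp|^2$. Hence the mean
$p_R(x)$ of $p$ over $x+D_R$ has a limit as $R\to0$. We take this limit as the value $p(x)$, and
obtain
\[
|p(x)-p_R(x)|\le\int_{x+D_R}|dp|^2 .
\]
Taking $R=\frac12$ gives the stated estimate. As $R\to0$ the right side tends to zero uniformly,
so $p$ is continuous.

Near any point, after a unitary change of frame, $\im p$ is therefore the graph of a continuous
$L^2_1$ matrix function $\gamma$. For $a\in\C^k$ the section $s=(a,\gamma a)$ satisfies $s=ps$, so
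$(1-p)\db s=(1-p)(\db p)s=0$. Thus $\db s=(0,(\db\gamma)a)$ lies in the graph of $\gamma$, which
forces $\db\gamma=0$.
\end{proof}

\subsection{Small energy}

\begin{lemma}\label{lem:small}
For every $n\ge1$ there are constants $\epsilon_n>0$, $\theta_n\in(0,1)$ and $M_n$ with the
following property. If $p$ is weakly holomorphic on $D^n$ and
$\|p-p_0\|^2_{L^2_1}\le\epsilon_n$, then over $D_{\theta_n}^n$ the space $\im p$ is almost
everywhere the graph of a holomorphic matrix function bounded by $M_n$.
\end{lemma}

\begin{proof}
The case $n=1$ follows from Lemma \ref{lem:disc}. For $n\ge2$ we use induction, with coordinates
$(z,y)\in D\times D^{n-1}$. Put
\[
\theta:=\min(\theta_1,\theta_{n-1}),\qquad M:=\max(M_1,M_{n-1}),\qquad\rho:=10^{-4}\theta .
\]
Represent $p$ by the limit of its means over small discs in the $z$ variable, so that
$p(\cdot,y)$ is continuous for almost every $y$. Wherever $\im p$ is a graph, call it the graph of
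$\gamma(z,y)$.

\emph{Good slices.} Let $A\subset D_\rho$ be the set of $z$ for which $p(z,\cdot)$ satisfies the
hypothesis of the lemma in dimension $n-1$. Let $B\subset D^{n-1}$ be the set of $y$ for which
$p(\cdot,y)$ is continuous and satisfies the hypothesis in dimension $1$. Then:
\begin{itemize}
\item for $z\in A$, the function $\gamma(z,\cdot)$ agrees almost everywhere on $D_\theta^{n-1}$
with a holomorphic function $\alpha_z$, and $|\alpha_z|\le M$;
\item for $y\in B$, the function $\gamma(\cdot,y)$ is holomorphic on $D_\theta$ and bounded by $M$.
\end{itemize}
By Chebyshev's inequality, $|D_\rho\setminus A|\le\epsilon_n/\epsilon_{n-1}$ and
$|D^{n-1}\setminus B|\le\epsilon_n/\epsilon_1$. Choose $\epsilon_n$ so small that $A$ fills at
least half of $D_\rho$, and $B$ fills at least half of every polydisc of radius $\theta/2$ in
$D^{n-1}$.

\emph{Interpolation.} For $m\ge1$, cut $D_\rho$ into $8m$ vertical strips of equal width. Each has
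area at most $\rho^2/(2m)$, so $A$ meets more than $2m$ of them. Picking points from every second
one of these, we get $z_1,\dots,z_m\in A$ with $|z_j-z_l|\ge|j-l|\rho/(4m)$. The Lagrange
polynomials $\ell_j(z):=\prod_{l\ne j}(z-z_l)/(z_j-z_l)$ then satisfy, on $D_\rho$,
\[
\sum_{j=1}^m|\ell_j|\le\sum_{j=1}^m\frac{(8m)^{m-1}}{(j-1)!\,(m-j)!}
=\frac{(16m)^{m-1}}{(m-1)!}\le(16e)^m\le50^m .
\]
So $\gamma_m(z,y):=\sum_j\ell_j(z)\alpha_{z_j}(y)$ is holomorphic on
$D_\rho\times D_\theta^{n-1}$, and
\begin{equation}\label{eq:everywhere}
|\gamma_m|\le M\cdot50^m .
\end{equation}

Only countably many nodes occur. Hence, for almost every $y\in B\cap D^{n-1}_\theta$ and all $m$,
the polynomial $\gamma_m(\cdot,y)$ interpolates $\gamma(\cdot,y)$. The latter is within
$2M(\rho/\theta)^m$ on $D_\rho$ of its Taylor polynomial of degree $m-1$, which interpolation
reproduces exactly. For such $y$ we therefore have, on $D_\rho$,
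\begin{equation}\label{eq:onB}
|\gamma_m(\cdot,y)-\gamma(\cdot,y)|\le2M(\rho/\theta)^m(1+50^m)\le4M\cdot200^{-m}.
\end{equation}

\emph{Convergence.} Fix $z\in D_\rho$, and apply the sub-mean value inequality to the
plurisubharmonic function $\log|\gamma_{m+1}-\gamma_m|(z,\cdot)$ on polydiscs of radius
$\theta/2$. The bound \eqref{eq:everywhere} holds everywhere, and \eqref{eq:onB} holds on at least
half of each polydisc. This gives
\[
|\gamma_{m+1}-\gamma_m|\le51M\,(50/200)^{m/2}=51M\cdot2^{-m}
\qquad\text{on }D_\rho\times D^{n-1}_{\theta/2}.
\]
Since $|\gamma_1|\le M$, the $\gamma_m$ converge there to a holomorphic function $\Gamma$ with
$|\Gamma|\le52M$.

For $z\in A$, \eqref{eq:onB} shows that $\Gamma(z,\cdot)=\alpha_z$ on a set of positive measure,
and hence on all of $D^{n-1}_{\theta/2}$. So for almost every $y\in D^{n-1}_{\theta/2}$, the graph
of $\Gamma(\cdot,y)$ agrees with $\im p(\cdot,y)$ at almost every point of $A$. By Lemma
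\ref{lem:disc} both are holomorphic subbundles over $D_\rho$, so they coincide. We may thus take
$\theta_n=\rho$ and $M_n=52M$.
\end{proof}

\subsection{Extension across the singular set}

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
By Lemma \ref{lem:disc} we may assume $n\ge2$. Let $Z$ be the complement of the largest open set
over which $\im p$ agrees almost everywhere with a holomorphic subbundle.

Suppose that $\rho^{2-2n}\int_{B_\rho(x)}|dp|^2\to0$ as $\rho\to0$. By Poincar\'e's inequality,
the rescaled map $p(x+\rho\,\cdot)$ is, for small $\rho$, as close as we like in $L^2_1(D^n)$ to
its mean. It is then also close to the rank $k$ orthogonal projection nearest to that mean. After
a unitary change of frame Lemma \ref{lem:small} applies, so $x\notin Z$. Now for any locally
integrable function $u$ on $\C^n$, one has $\rho^{2-2n}\int_{B_\rho(x)}|u|\to0$ outside a set of
zero $(2n-2)$-dimensional Hausdorff measure \cite[\S2.4.3]{EG92}. Therefore
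$\mathcal H^{2n-2}(Z)=0$.

Fix any point, and take it as the origin. The projection $\C^n\setminus0\to\mathbb P^{n-1}$ is
locally Lipschitz, so it sends $Z\setminus0$ to a null set. We may therefore choose coordinates
$(z,y)\in\C\times\C^{n-1}$ in which the $z$-axis meets $Z$ at most in the origin. Along the
punctured axis, $\im p$ is a holomorphic subbundle. After a unitary change of frame it is a graph
at one point, and hence away from a discrete set. Choose a small circle about $0$ that avoids this
set. As $Z$ is closed, there are an annulus $U=\{R'<|z|<R\}$ around that circle and a polydisc
$Y\ni0$ such that, over $U\times Y$, the bundle $\im p$ is the graph of a holomorphic function
\[
\gamma(z,y)=\sum_{j\in\mathbb Z}c_j(y)z^j .
\]

Let $C_l(y)$ be the infinite column vector listing the entries of
$c_{-l-1}(y),c_{-l-2}(y),\dots$. For a polynomial $g=\sum_{l=0}^Ng_lz^l$, the product
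$g\gamma(\cdot,y)$ extends holomorphically to $D_R$ if and only if $\sum_lg_lC_l(y)=0$. By Lemma
\ref{lem:disc}, for almost every $y$ the space $\im p(\cdot,y)$ is a holomorphic subbundle over
$D_R$. It is then the graph of a meromorphic extension of $\gamma(\cdot,y)$, whose poles are finite
in number and can be cleared by a polynomial. So there is an $N$ such that $C_0(y),\dots,C_N(y)$
are linearly dependent for all $y$ in a set of positive measure.

The minors of size $N+1$ of the matrix $(C_0,\dots,C_N)$ are holomorphic on $Y$, so they vanish
identically. The columns are thus dependent over the fraction field of $\mathcal O(Y)$, and
clearing denominators gives $g_0,\dots,g_N\in\mathcal O(Y)$, not all zero, with
$\sum_lg_lC_l=0$. Put $g:=\sum_lg_l(y)z^l$. Then $G:=g\gamma$ extends holomorphically to
$D_R\times Y$, and on almost every slice the meromorphic extension of $\gamma$ is $G/g$. Hence
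$\im p$ is the graph of $G/g$ almost everywhere on $D_R\times Y$.

On this neighbourhood, $\F$ is therefore the kernel of
\[
\mathcal O^k\oplus\mathcal O^{r-k}\to\mathcal O^{r-k},\qquad(a,b)\mapsto Ga-gb .
\]
It is coherent by Oka's theorem, and saturated because the quotient embeds in
$\mathcal O^{r-k}$. Where $g\ne0$, it is the subbundle given by the graph of $G/g$.
\end{proof}

\section{The weighted Kobayashi--Hitchin correspondence}\label{sec:KH}

In this section we prove the remaining half of Theorem \ref{thm:main}.

\begin{thm}\label{thm:existence}
If $E$ is $v$-weighted slope stable, then it carries a metric $h$ with $K(h)=0$.
\end{thm}

\subsection{Set-up and solution for $\epsilon=1$}
For $\epsilon\in[0,1]$ we look for a metric $h=h_0f$ satisfying
\begin{equation}\label{eq:path}
L_\epsilon(f):=K(h_0f)+\epsilon(f-f^{-1})=0 .
\end{equation}
To choose $h_0$, start from any metric $h_1$ and put
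\[
f_1:=\tfrac12\big(\sqrt{K(h_1)^2+4}-K(h_1)\big),\qquad h_0:=h_1f_1^{-1}.
\]
Then $f_1$ is positive and $f_1-f_1^{-1}=-K(h_1)$, so $L_1(f_1)=0$. We write $K_0:=K(h_0)$.

Any solution of class $C^{1,\alpha}\cap L^2_2$ is smooth. Indeed, we can substitute
$K(h)=-\epsilon(f-f^{-1})$ into \eqref{eq:f} and apply Schauder theory repeatedly.

\subsection{Openness in $(0,1]$}

\begin{prop}\label{prop:open}
The set of $\epsilon\in(0,1]$ for which \eqref{eq:path} has a solution is open in $(0,1]$.
\end{prop}

\begin{proof}
Let $h=h_0f$ be a solution. Let $H^{l,\alpha}$ be the space of invariant $h$-self-adjoint
endomorphisms of class $C^{l,\alpha}$. For small $\eta\in H^{2,\alpha}$, the endomorphism
$L_{\epsilon'}(f(1+\eta))$ is self-adjoint for the metric $h(1+\eta)$. Hence
\[
(\epsilon',\eta)\mapsto(1+\eta)L_{\epsilon'}(f(1+\eta))
\]
is a smooth map into $H^{0,\alpha}$. By \eqref{eq:K}, its derivative in $\eta$ at $(\epsilon,0)$
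is
\[
P\eta=\d_h^*(v\d_h\eta)+\epsilon(f\eta+\eta f^{-1}).
\]
On all sections of $\End E$, this operator is elliptic, self-adjoint and strictly positive for the
$L^2$ product of $h$. It is therefore an isomorphism $C^{2,\alpha}\to C^{0,\alpha}$. It commutes
with $\T$, so it is also an isomorphism between the invariant subspaces
$H^{l,\alpha}\oplus iH^{l,\alpha}$, for $l=2$ and $l=0$. As it preserves the two summands,
$P:H^{2,\alpha}\to H^{0,\alpha}$ is an isomorphism, and the implicit function theorem applies.
\end{proof}

\subsection{The uniform estimate}
This is the only place where stability is used. Norms and adjoints are taken for $h_0$, and $c,C$
denote positive constants independent of $\epsilon$ and $f$.

\begin{prop}\label{prop:C0}
If $E$ is $v$-weighted slope stable, then $\tr(f+f^{-1})\le C$ for every solution of
\eqref{eq:path} with $\epsilon\in(0,1]$.
\end{prop}

\begin{proof}
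Let $u:=\tr(f+f^{-1})$ and $M:=\max u\ge2$. Integrating the trace of \eqref{eq:path} gives
$\int_X\tr f=\int_X\tr f^{-1}$. Adding \eqref{eq:tr} to the same identity with $h$ and $h_0$
exchanged, we get
\[
\Delta_vu\le\tr\big((f-f^{-1})(K(h)-K_0)\big)\le-\tr\big((f-f^{-1})K_0\big)\le Cu .
\]
Lemma \ref{lem:mean} with $\delta=1/(2C)$ now bounds $M$ by a multiple of $\int_Xu$, so that
\begin{equation}\label{eq:mass}
\int_X\tr f=\int_X\tr f^{-1}\ge cM .
\end{equation}

\emph{The resolvent identity.} For $t>0$ let $q:=t(t+f)^{-1}$, so that $0<q<1$. From
$f=t(q^{-1}-1)$ we obtain
\[
f^{-1}\d_0f=-(1-q)^{-1}(\d_0q)\,q^{-1}.
\]
Put $a:=(1-q)^{-1/2}(\d_0q)\,q^{-1/2}$. Pairing \eqref{eq:K} with $q$ gives
\[
\int_X\tr\big(q(K(h)-K_0)\big)=\int_Xv\langle f^{-1}\d_0f,\d_0q\rangle=-\int_Xv|a|^2 .
\]
For $\lambda>0$, the numbers $\frac{t}{t+1}-\frac{t}{t+\lambda}$ and $\lambda-\lambda^{-1}$ have
the same sign. Since $\int_X\tr(f-f^{-1})=0$, it follows that
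\[
\int_X\tr(qK(h))=\epsilon\int_X\tr\Big(\big(\tfrac{t}{t+1}-q\big)(f-f^{-1})\Big)\ge0 .
\]
We conclude that for every $t>0$
\begin{equation}\label{eq:key}
\int_Xv|a|^2\le\int_X\tr(qK_0),\qquad\d_0q=(1-q)^{1/2}a\,q^{1/2}.
\end{equation}

\emph{The choice of $t$.} The eigenvalues of $f$ lie in $[M^{-1},M]$. For $t$ in the same interval
we have $1-q=f(t+f)^{-1}\ge f/(2M)$ and $q=f^{-1}(f^{-1}+t^{-1})^{-1}\ge f^{-1}/(2M)$. By
\eqref{eq:mass},
\begin{equation}\label{eq:proper}
\int_X\tr q\ge c/2,\qquad\int_X\tr(1-q)\ge c/2 .
\end{equation}
Also $\int_0^\infty\tr(q(1-q))\,dt/t=r$ at every point, because
$\int_0^\infty\lambda(t+\lambda)^{-2}dt=1$. So we can choose $t\in[M^{-1},M]$ with
\begin{equation}\label{eq:gap}
\int_X\tr(q(1-q))\le\frac{r\Vol(X)}{2\log M}.
\end{equation}

\emph{The limit.} Suppose that $M\to\infty$ along a sequence of solutions, and choose $t$ in this
way for each of them. By \eqref{eq:key}, the $a$ are bounded in $L^2$ and the self-adjoint
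endomorphisms $q$ are bounded in $L^2_1$. Along a subsequence, $q\to\Pi$ weakly in $L^2_1$ and
almost everywhere, and $a\to a_\infty$ weakly in $L^2$. The limit $\Pi$ is invariant, and it is an
orthogonal projection by \eqref{eq:gap}. Its rank is constant, and lies strictly between $0$ and
$r$ by \eqref{eq:proper}.

Since $q^{1/2}\to\Pi$ and $(1-q)^{1/2}\to1-\Pi$ boundedly almost everywhere, \eqref{eq:key} passes
to the limit:
\[
\d_0\Pi=(1-\Pi)a_\infty\Pi,\qquad
\int_Xv|\d_0\Pi|^2\le\int_Xv|a_\infty|^2\le\int_X\tr(\Pi K_0).
\]
The adjoint of the first formula shows that $(1-\Pi)\db\Pi=0$. Theorem \ref{thm:regularity} then
gives a coherent saturated subsheaf $\F$ with $0<\rk\F<r$. It is equivariant, being defined by the
invariant condition $\Pi s=s$. By Lemma \ref{lem:CW}, the second formula says that
$\mu_v(\F)\ge\mu_v(E)$. This contradicts stability.
\end{proof}

\subsection{Closedness and the limit as $\epsilon\to0$}

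\begin{prop}\label{prop:compact}
Suppose that $L_{\epsilon_j}(f_j)=0$, that $\epsilon_j\to\epsilon\in[0,1]$, and that
$\tr(f_j+f_j^{-1})$ is uniformly bounded. Then a subsequence of the $f_j$ converges in $C^1$ to a
solution of $L_\epsilon(f)=0$.
\end{prop}

\begin{proof}
The metrics $h_j:=h_0f_j$ are uniformly equivalent, and the $K(h_j)$ are uniformly bounded by
\eqref{eq:path}. Integrating \eqref{eq:tr} bounds $f_j$ in $L^2_1$, so we may assume that the
$f_j$ converge in $L^2$. Consider Donaldson's distance function
\[
u_{jl}:=\tr(f_j^{-1}f_l+f_l^{-1}f_j)-2r=|f_j^{-1/2}(f_j-f_l)f_l^{-1/2}|^2 .
\]
It tends to zero in $L^1$ as $j,l\to\infty$. Applying \eqref{eq:tr} to the pair $h_j,h_l$ in both
orders gives $\Delta_vu_{jl}\le C$. By Lemma \ref{lem:mean}, $\limsup\max u_{jl}\le C\delta$ for
every $\delta>0$. So the $f_j$ converge uniformly.

Fix an exponent $s>2n$, and let $g:=f_j-f_l$. By \eqref{eq:f},
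\[
|\d_0^*(v\d_0g)|\le C(1+|\nabla f_j|^2+|\nabla f_l|^2)\le C_l+C|\nabla g|^2,
\]
where $\nabla:=\nabla^{h_0}$, the constant $C_l$ depends only on $l$, and $C$ depends on neither
index. The elliptic $L^s$ estimate and the Gagliardo--Nirenberg inequality
$\|\nabla g\|_{L^{2s}}^2\le C\|g\|_{L^\infty}\|g\|_{L^s_2}$ give, with new constants of the same
kind,
\[
\|g\|_{L^s_2}\le C_l+C\|g\|_{L^\infty}\|g\|_{L^s_2}.
\]
Fix $l$ so large that $C\|g\|_{L^\infty}\le\frac12$ for all $j\ge l$. Then the $f_j$ are bounded
in $L^s_2$, so they converge weakly in $L^s_2$ and strongly in $C^{1,\alpha}$ for small
$\alpha>0$. The limit is invariant and positive, and solves $L_\epsilon(f)=0$. It is therefore
smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The set of $\epsilon\in(0,1]$ for which \eqref{eq:path} has a solution contains $1$. It is open by
Proposition \ref{prop:open}, and closed by Propositions \ref{prop:C0} and \ref{prop:compact}, so it
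is all of $(0,1]$. The last two propositions, applied to a sequence $\epsilon_j\to0$, give a
solution of $K(h_0f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:wHE} it suffices to treat the equation $K(h)=0$. If it has a solution, then
$E$ is polystable by Proposition \ref{prop:easy}. Conversely, let $E$ be polystable. Its stable
summands have the same slope, and hence the same constant $c_v$. The orthogonal sum of the metrics
given by Theorem \ref{thm:existence} then solves $K(h)=0$.
\end{proof}

\end{document}
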